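# A short proof of Han's error-exponent formula for general sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han determined the best exponent of the second kind of error in testing between two arbitrary sequences of distributions, given an exponential constraint on the first kind of error. We prove his formula in full generality from one pointwise inequality and one supremum. The new step is the direct part. We hold the second exponent fixed, take a test whose first exponent is nearly optimal, and compare it with a single likelihood-ratio test. We also derive Han's formula for the exponent of correct testing as a corollary.

## 1. The theorem

For each $n\ge1$, let $P_n$ (the null hypothesis) and $Q_n$ (the alternative) be measures on an arbitrary measurable space $\Omega_n$, with $P_n(\Omega_n)\le1$. Let $p_n,q_n$ be finite densities for them with respect to a common measure $\nu_n$. For $\sigma$-finite $Q_n$ one can always take $\nu_n=P_n+Q_n$. The main case is that of two probability measures. No consistency, stationarity or absolute continuity is assumed.

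The *exponent* of a sequence $a_n\in[0,\infty]$ is
$$
\mathcal E(a_n)=\liminf_{n\to\infty}\frac1n\log\frac1{a_n}.
$$
A smaller sequence has an exponent at least as large. Moreover,
$$
\mathcal E(e^{nc}a_n)=\mathcal E(a_n)-c,\qquad
\mathcal E(a_n+b_n)=\min\{\mathcal E(a_n),\mathcal E(b_n)\}.
$$
The last rule holds because $\max\{a,b\}\le a+b\le2\max\{a,b\}$.

A sequence of measurable acceptance regions $A_n\subseteq\Omega_n$ *achieves* the pair $(s,E)$ if
$$
\mathcal E\big(P_n(A_n^c)\big)\ge s
\quad\text{and}\quad
\mathcal E\big(Q_n(A_n)\big)\ge E.
$$
An achievable pair remains achievable when either coordinate is lowered. Put
$$
B(r)=\sup\{E\in\mathbb R:(r,E)\text{ is achievable}\}.
$$
For $R\in\mathbb R$, define the likelihood-ratio test and its first-kind exponent by
$$
L_n(R)=\{p_n>e^{nR}q_n\},\qquad
\eta(R)=\mathcal E\big(P_n(L_n(R)^c)\big).
$$
Thus $\eta(R)$ is the exponent of $P_n\{\frac1n\log(p_n/q_n)\le R\}$, as in [1, (2.1)]. We use the conventions $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$.

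**Theorem 1** (Han [1, Theorem 2.1]). *For every $r\ge0$,*
$$
B(r)=H(r),\qquad\text{where}\quad
H(r):=\inf\{R+\eta(R):R\in\mathbb R,\ \eta(R)<r\}.
$$

This statement includes the arbitrary alphabets of [1, Remark 1.1] and the unnormalized alternatives of [1, §6]. In particular it includes the counting measure, which gives fixed-length source coding.

## 2. Previous proofs and what is new

**Han [1]** proves the direct part by information-spectrum slicing. He places a threshold just below $\inf\{R:\eta(R)<r\}$, truncates the range of the log-likelihood ratio, and cuts it into short intervals. He then estimates each slice and the tail, and sums. His converse uses a limiting minimizer, a subsequence and three small parameters.

**Nagaoka and Hayashi [3]** give the simplest complete earlier proof I know. It avoids slicing and also covers quantum states. They start from the Neyman–Pearson inequality and work with two functions of the threshold: $\eta(R)$ and
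$$
\zeta(R)=\mathcal E\big(Q_n(L_n(R))\big).
$$
In their §III they establish that both functions are monotone and that $\zeta(R)\ge R$. In their §VI they express $B(r)$ as $\sup\{\zeta(R):\eta(R)\ge r\}$. They identify this with $H(r)$ by a further argument that bounds $\zeta$ from below by values of $R+\eta(R)$. (This summary of §VI is from memory, and my comparison concerns the structure of the argument.)

**Elkayam and Feder [4]** suggest simplifying Han's proof through an exact integral formula for the optimal error. Their outline assumes a two-sided large-deviation estimate for the log-likelihood ratio, which Theorem 1 does not assume. It also omits the final analysis by Laplace's method.

**What is new.** The formulas are Han's. Step 1 below is the Neyman–Pearson inequality, and the idea of basing the theory on it comes from [3]. Step 2 is the standard converse; compare [2, Lemma 4.1.2] and [3]. To my knowledge, the following two arguments are new.

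1. **The direct part (Step 3).** It uses no slicing, truncation, monotonicity of $\eta$ or $\zeta$, critical threshold, or intermediate formula for $B(r)$. Infinite values and $r=0$ need no separate treatment.
2. **A reduction of Han's second theorem to his first (Section 4).** This replaces the second slicing argument of [1].

The saving comes from exchanging the roles of the two errors. If the threshold is chosen to satisfy the constraint on the first kind of error, the second kind must then be estimated in terms of $\eta$. That estimate is the hard part of the theorem. We instead choose the threshold so that the second exponent is automatically at least $E$. The first exponent is then $\eta(R)$ by definition, so nothing remains to be estimated.

## 3. Proof of Theorem 1

**Step 1: the Neyman–Pearson inequality.** For every measurable $A_n$ and every real $R$,
$$
P_n(L_n(R)^c)+e^{nR}Q_n(L_n(R))
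=\int\min\{p_n,e^{nR}q_n\}\,d\nu_n
\le P_n(A_n^c)+e^{nR}Q_n(A_n). \tag{1}
$$
If $(A_n)$ achieves $(s,E)$, the right side has exponent at least $\min\{s,E-R\}$. Hence so does each of the two terms on the left:
$$
\eta(R)\ge\min\{s,\,E-R\},\qquad
\mathcal E\big(Q_n(L_n(R))\big)\ge\min\{s+R,\,E\}. \tag{2}
$$

Now fix a real number $E$.

**Step 2: if $(r,E)$ is achievable, then $E\le H(r)$.** Whenever $\eta(R)<r$, the first inequality of (2) with $s=r$ forces $\eta(R)\ge E-R$.

**Step 3: if $(r,E)$ is not achievable, then $H(r)\le E$.** Let
$$
t=\sup\{s:(s,E)\text{ is achievable}\}.
$$
The empty regions achieve $(0,E)$, so $0\le t\le r$. Take any real $s<t$ and put $R=E-s$. Since $(s,E)$ is achievable, the second inequality of (2) shows that $L_n(R)$ achieves $(\eta(R),E)$. Therefore $\eta(R)\le t$, and also $\eta(R)<r$ because $(r,E)$ is not achievable. Hence
$$
H(r)\le R+\eta(R)\le E-s+t.
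$$
Let $s\uparrow t$.

Step 2 gives $B(r)\le H(r)$. By Step 3, $(r,E)$ is achievable for every real $E<H(r)$, so $B(r)\ge H(r)$. ∎

## 4. The exponent of correct testing

Han's second theorem concerns the probability of correctly rejecting the null hypothesis. A randomized test is given by a measurable rejection probability $\phi_n:\Omega_n\to[0,1]$. Write $P_n[\phi_n]=\int\phi_n\,dP_n$, and likewise for $Q_n$. Define
$$
B^*(r)=\inf\Big\{\limsup_{n\to\infty}\frac1n\log\frac1{Q_n[\phi_n]}\ :\ \mathcal E(P_n[\phi_n])\ge r\Big\}.
$$

**Theorem 2** (Han [1, Theorem 4.1]). *Assume that*

- *(a) the lower limit defining $\eta(R)$ is a limit for every $R$;*
- *(b) for every real $M$ there is $K>0$ with $\mathcal E\big(Q_n(L_n(-K)^c)\big)\ge M$.*

*Then, for every $r\ge0$,*
$$
B^*(r)=H^*(r),\qquad\text{where}\quad
H^*(r):=\inf_{R\in\mathbb R}\big(R+\max\{\eta(R),r\}\big).
$$

Conditions (a) and (b) are Han's (4.1) and (4.2). He writes $\max\{\eta,r\}$ as $\eta+[r-\eta]^+$.

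Han also allows randomization here, just after his (4.9), and it is necessary. If $P_n=Q_n$ is the probability measure on one point and $r>0$, then $H^*(r)=r$, while deterministic tests give only $+\infty$.

**Proof.** *Upper bound.* We use essentially Han's test. Fix $R$ with $\eta(R)<\infty$, and let
$$
\phi_n=e^{-n[r-\eta(R)]^+}\,\mathbf 1_{L_n(R)^c}.
$$
By (a), $\frac1n\log(1/P_n[\phi_n])$ converges to $\max\{\eta(R),r\}$, which is at least $r$. On $L_n(R)^c$ we have $q_n\ge e^{-nR}p_n$, so $Q_n[\phi_n]\ge e^{-nR}P_n[\phi_n]$. Thus $B^*(r)\le R+\max\{\eta(R),r\}$, and taking the infimum gives $B^*(r)\le H^*(r)$.

*Lower bound.* Suppose $\mathcal E(P_n[\phi_n])\ge r$. Let $P_n',Q_n'$ be the measures with densities $\phi_np_n,\phi_nq_n$. Then $P_n'(\Omega_n)\le1$, so Theorem 1 applies to this pair. The likelihood ratio is unchanged where $\phi_n>0$, so the function $\eta'$ of this pair satisfies
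$$
\eta'(R)=\mathcal E\big(P_n[\phi_n\mathbf 1_{L_n(R)^c}]\big)\ge\max\{\eta(R),r\}.
$$
Hence $R+\eta'(R)\ge H^*(r)$ for every $R$. By Theorem 1, every $(s,E)$ with real $s\ge0$ and real $E<H^*(r)$ is achievable for $(P_n',Q_n')$.

Fix such an $E$. Take $K$ from (b) with $M=E$, and let $(A_n)$ achieve $(K+|E|,E)$ for $(P_n',Q_n')$. Since $q_n\le e^{nK}p_n$ on $L_n(-K)$,
$$
Q_n[\phi_n]\le Q_n'(A_n)+e^{nK}P_n'(A_n^c)+Q_n(L_n(-K)^c).
$$
All three terms have exponent at least $E$, so $\mathcal E(Q_n[\phi_n])\ge E$. The upper limit in the definition of $B^*(r)$ is therefore also at least $E$. Since $E<H^*(r)$ was arbitrary, $B^*(r)\ge H^*(r)$. ∎

## 5. Complements

The proofs above do not depend on this section.

**An explicit optimal test.** *If $H(r)$ is finite, the test $L_n(H(r)-r)$ achieves $(r,H(r))$.*

Put $R=H(r)-r$. If $\eta(R)<r$, then $H(r)\le R+\eta(R)<H(r)$, which is impossible. So $\eta(R)\ge r$. For each real $E<H(r)$ the pair $(r,E)$ is achievable, and (2) gives
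$$
\mathcal E\big(Q_n(L_n(R))\big)\ge\min\{H(r),E\}=E.
$$
Letting $E\uparrow H(r)$ proves the claim.

**The formula of Nagaoka and Hayashi.** If $(r,E)$ is achievable, then (2) shows that $L_n(E-r)$ achieves it. Thus $B(r)=\sup\{\zeta(R):\eta(R)\ge r\}$ follows as well.

**Randomized and quantum tests.** Section 3 uses only two facts about tests. First, $L_n(R)$ minimizes the weighted sum of errors in (1). Second, the test that always rejects achieves $(0,E)$. Both remain true for randomized tests, so randomization does not change $B(r)$.

Both facts also hold for density operators $\rho_n,\sigma_n$. A test is now an operator $0\le T_n\le I$, with errors $\operatorname{Tr}\rho_n(I-T_n)$ and $\operatorname{Tr}\sigma_nT_n$. Let $L_n(R)$ be the projection onto the positive spectral subspace of $D=\rho_n-e^{nR}\sigma_n$, and let $D_+$ be the positive part of $D$. Then
$$
\operatorname{Tr}DT_n\le\operatorname{Tr}D_+T_n\le\operatorname{Tr}D_+=\operatorname{Tr}DL_n(R).
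$$
This rearranges to the inequality between the two ends of (1). So the same proof gives the quantum version of Theorem 1, which is due to [3].

**Unnormalized null hypotheses.** In Section 3, the bound $P_n(\Omega_n)\le1$ serves only to ensure $t>-\infty$. If instead $P_n(\Omega_n)\le e^{nC}$ for a constant $C$, the empty regions achieve $(-C,E)$, and the proofs of both theorems go through.

Remark 6.1 of [1] asserts an extension to arbitrary nonnegative null measures, but some restriction is needed. On a one-point space with masses $P_n=e^{n^2}$ and $Q_n=1$, we have $\eta\equiv+\infty$ and hence $H(r)=+\infty$, whereas $B(r)=0$.

## References

[1] T. S. Han, "Hypothesis testing with the general source," *IEEE Trans. Inform. Theory* 46 (2000), 2415–2427. arXiv:math/0004121.

[2] T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.

[3] H. Nagaoka and M. Hayashi, "An information-spectrum approach to classical and quantum hypothesis testing for simple hypotheses," *IEEE Trans. Inform. Theory* 53 (2007), 534–549. arXiv:quant-ph/0206185.

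[4] N. Elkayam and M. Feder, "Variational formulas for the power of the binary hypothesis testing problem with applications," arXiv:1601.06810 (2016).
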